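# Convergence uniformly in time of difference schemes for the Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that difference schemes for the three dimensional Euler–Poisson system converge to its small irrotational solutions uniformly for $t\in[0,\infty)$, with their full order of consistency. The system has no damping, and the size of the data does not depend on the mesh. For the classical explicit scheme with Lax–Friedrichs flux, the error is $O(h)$ in the maximum norm at every time step. For smooth symmetric entropy stable schemes of order $p\ge2$, including schemes without numerical viscosity, it is $O(h^p+\tau^2)$ in $\ell^2+\ell^\infty$. The proof combines normal forms for a modified equation, which has the dispersion relation of the scheme, with discrete energy estimates.

## 1. Introduction

An electron fluid in a uniform background of ions is governed by the Euler–Poisson system
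$$
\partial_t\rho+\operatorname{div}m=0,\qquad \partial_tm+\operatorname{div}\frac{m\otimes m}{\rho}+\nabla P(\rho)=\rho E,\qquad E=\nabla\phi,\quad\Delta\phi=\rho-1. \tag{1.1}
$$
Here $x\in\mathbb R^3$, $\rho$ is the density, $m=\rho u$ is the momentum and $E$ is the electric field. The pressure is smooth and normalized by $P'(1)=1$. Put $n=\rho-1$, $U=(n,m,E)$, $Q=\nabla\Delta^{-1}\operatorname{div}$ and $\Pi=\operatorname{diag}(1,\mathrm{Id},Q)$. Then
$$
\partial_tU=\Pi\mathcal N(U),\qquad \mathcal N(U)=-\sum_j\partial_jf_j(U)+S(U), \tag{1.2}
$$
where $f_j=(m_j,\,m_jm/\rho+Pe_j,\,0)$ and $S=(0,\rho E,-m)$. The energy density
$$
\eta(U)=\frac{|m|^2}{2\rho}+\mathfrak e(\rho)+\frac{|E|^2}2,\qquad \mathfrak e''=P'/\rho,\quad \mathfrak e(1)=\mathfrak e'(1)=0,
$$
is an entropy, and $\eta''(0)=\mathrm{Id}$. We write $v=\eta'$ for the entropy variable.

Without the electric field, small smooth solutions can break down in finite time [19]. With it, irrotational perturbations disperse like Klein–Gordon waves. Guo [11] used the normal form method of Shatah [18] to prove that they are global; see also [10]. We consider solutions $U(t)$ of this type, with data such that
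$$
\operatorname{curl}u_0=\operatorname{curl}E_0=0,\qquad \operatorname{div}E_0=n_0,\qquad \|(n_0,u_0,E_0)\|_{H^N\cap W^{N,12/11}}\le\delta. \tag{1.3}
$$

The convergence of difference schemes to smooth solutions of quasilinear hyperbolic systems goes back to Strang [20]. The relative entropy method [6, 8] gives error estimates for finite volume schemes [12]. It was recently applied to high order entropy conservative schemes by Ranocha [16]; see [5, 23] for related estimates. These results hold on a bounded time interval. For (1.1) itself, the linear stability of standard schemes is studied in [9, 7], and energy stable schemes are constructed in [14, 1].

Error estimates on $[0,\infty)$ based on dispersion were obtained by Carles and Su [3] for a filtered time splitting of the nonlinear Schrödinger equation. See also [4] for weakly nonlinear and [2] for linear Schrödinger equations. We know of no such estimate in the literature for a space discretization of an undamped quasilinear system like (1.1).

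The decay of the exact solution does not settle this question. For a scheme of order $p$, the linear part of the truncation error has size $h^p$ in $\ell^2$ and does not decay. A direct comparison with $U$ therefore gives nothing once $t\sim h^{-p}$. The scheme also creates vorticity, which does not disperse. It is thus not clear that the numerical density stays positive for all time. We show that it does, and that the scheme keeps its order.

### The classical scheme

The unknowns $n,m$ live at the cell centres $h\mathbb Z^3$, and $E_j$ lives on the faces $h\mathbb Z^3+\frac h2e_j$. We denote by $I_h$ the restriction to these points, and set
$$
\partial^h_jf=\frac{f(\cdot+\frac h2e_j)-f(\cdot-\frac h2e_j)}h,\qquad M_jf=\frac{f(\cdot+\frac h2e_j)+f(\cdot-\frac h2e_j)}2 .
$$
We write $\Delta_h=\sum(\partial_j^h)^2$, $\operatorname{div}_hE=\sum\partial^h_jE_j$ and $(ME)_j=M_jE_j$. The operator $Q_h$ is the orthogonal projection onto the closure of the discrete gradients in $\ell^2$. Discrete norms carry the weight $h^3$; see Section 2.

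Fix $a>0$, let $\nu=ah/2$, and let $\tau$ be the time step. The scheme is
$$
\begin{cases}
\dfrac{(n,m)^{k+1}-(n,m)^k}{\tau}+\displaystyle\sum_j\partial_j^hM_jf_j(U^k)=\nu\Delta_h(n,m)^k+(0,\rho^{k+1}ME^{k+1}),\\[2mm]
E^{k+1}=Q_hE^{k+1},\qquad \operatorname{div}_hE^{k+1}=n^{k+1}.
\end{cases}\tag{1.4}
$$
One updates the density, solves the discrete Poisson equation, and then updates the momentum.

**Theorem 1.1.** *There exist $N$ and $\delta_0,c_1,h_0,C>0$ with the following property. Assume (1.3) with $\delta\le\delta_0$, and let $h\le h_0$ and $0<\tau\le c_1h$. Let $U^0$ satisfy*
$$
E^0=Q_hE^0,\qquad \operatorname{div}_hE^0=n^0,\qquad d:=\|U^0-I_hU(0)\|_{H^2_h}\le\delta_0h .
$$
*Then the solution of (1.4) is defined for all $k\ge0$, satisfies $\rho^k\ge\frac12$, and*
$$
\sup_{k\ge0}\|U^k-I_hU(k\tau)\|_{\ell^\infty}\le C(d+\delta h).
$$

The choice $m^0=I_hm_0$, $E^0=Q_hI_hE_0$, $n^0=\operatorname{div}_hE^0$ gives $d\lesssim\delta h^2$.

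### Entropy stable schemes

A *local function* $F[U](x)$ is a smooth function, independent of $h$, of finitely many values $U_i(x+hy)$ with $y\in\frac12\mathbb Z^3$. Let
$$
\mathcal N_h(U)=-\sum_j\partial_j^hF_j[U]+S_h[U],
$$
where $F_j$ and $S_h$ are local functions on the appropriate grids. The fluxes $F_j$ depend only on $(n,m)$ and have no $E$ component. The discrete gradient $\nabla_h$ which defines $Q_h$ may now be any finite centred formula
$$
(\nabla_h\phi)_j=h^{-1}\sum_lc_l\big[\phi(\cdot+(l-\tfrac12)he_j)-\phi(\cdot-(l-\tfrac12)he_j)\big].
$$
We make the following assumptions for $U$ with values near $0$.

* **(H1) Consistency.** For smooth functions, $\sum\partial^h_jF_j[U]$, $S_h[U]$ and $\nabla_h\phi$ equal $\sum\partial_jf_j(U)$, $S(U)$ and $\nabla\phi$ up to $O(h^p)$.
* **(H2) Symmetry.** $\mathcal N_h$ commutes with the reflection $(n,m,E)(x)\mapsto(n,-m,-E)(-x)$.
* **(H3) Entropy stability.** There are local functions $G_j$ of $(n,m)$ such that $v(U)\cdot\sum\partial_j^hF_j[U]\ge\sum\partial_j^hG_j[U]$ in every cell. Moreover, $\langle v(U),S_h[U]\rangle\le0$ for $U\in\ell^2$.

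With $\Pi_h=\operatorname{diag}(1,\mathrm{Id},Q_h)$, the semi-discrete scheme is
$$
\frac{d}{dt}U_h=\Pi_h\mathcal N_h(U_h). \tag{1.5}
$$
Its entropy conservative time discretization [13] is
$$
\frac{U^{k+1}-U^k}\tau=\Pi_h\mathcal N_h(\overline U{}^k),\qquad v(\overline U{}^k)=\int_0^1v\big((1-\theta)U^k+\theta U^{k+1}\big)\,d\theta. \tag{1.6}
$$

**Theorem 1.2.** *Assume (H1)–(H3) with $p\ge2$. There exist $N$ and $\delta_0,c_1,h_0,C>0$ with the following property. Assume (1.3) with $\delta\le\delta_0$, and let $h\le h_0$ and $0<\tau\le c_1h$. Let $U^0$ satisfy*
$$
E^0=Q_hE^0,\qquad d:=\|U^0-I_hU(0)\|_{\ell^2}\le\delta_0h^{3/2}.
$$
*Then (1.6) has a global solution, unique among $\ell^2$ solutions that are small in $\ell^\infty$. It satisfies $\rho^k\ge\frac12$ and*
$$
\sup_{k\ge0}\|U^k-I_hU(k\tau)\|_{\ell^2+\ell^\infty}\le C\big(d+\delta(h^p+\tau^2)\big).
$$
*The solution of (1.5) is global and satisfies the same bound for all $t\ge0$, without the term $\tau^2$.*

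The choice $U^0=\Pi_hI_hU(0)$ gives $d\lesssim\delta h^p$. The norm in Theorem 1.2 controls the $\ell^2$ error on every unit ball. One cannot in general use the global $\ell^2$ norm in such statements: for (1.4), uniform convergence in $\ell^2$ is false (Remark 6.1). The smoothness assumption excludes fluxes built with nonsmooth limiters.

**Remark 1.3.** Here are two families of schemes satisfying (H1)–(H3).

(a) Let $\hat\rho_j=\partial_j^hP(\rho)/\partial_j^h\mathfrak e'(\rho)$, which is a smooth mean of two neighbouring densities. Put $J_j=\hat\rho_jM_ju_j$ and
$$
F_j=\big(J_j,\ J_jM_ju+M_jP\,e_j,\ 0\big),\qquad S_h=\big(0,\ (M_j(\hat\rho_jE_j))_j,\ -J\big),\qquad \nabla_h=\partial^h.
$$
Then $\partial^h_jv\cdot F_j=\partial_j^h(Pu_j)$, which is Tadmor's condition for entropy conservation [21]. Also $\langle v,S_h\rangle=0$. This second order scheme conserves the energy and the discrete Gauss law.

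(b) Take the entropy conservative fluxes of order at least $p$ obtained from this two-point flux as in [13]. One may add a dissipation $c(-1)^l(h\partial_j^h)^{2l-1}v$ to the fluid components, with $c\ge0$ and $2l-1\ge p$. Take $S_h=(0,\rho\widetilde ME,-\widetilde Mm)$, where $\widetilde M$ is a centred interpolation of order at least $p$, and take $\nabla_h$ of the same order. As in [14], the Gauss law is then not imposed exactly.

### The modified equation

We compare the numerical solution with an exactly irrotational flow whose linear waves are those of the scheme. Let $\omega=\langle D\rangle$ and $\mathcal R=\nabla/|\nabla|$. The fields $(n,u,E)$ satisfying the constraints in (1.3) are parametrized by one complex function, through the real linear isometry of $L^2$
$$
(n,u,E)=L\alpha:=\big(|\nabla|\omega^{-1}\operatorname{Im}\alpha,\ -\mathcal R\operatorname{Re}\alpha,\ -\mathcal R\omega^{-1}\operatorname{Im}\alpha\big).
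$$
For these fields, (1.1) is the case $\mu=0$ of
$$
\begin{aligned}
\partial_t\alpha&=(-i\omega+\mu(D))\alpha+B(\alpha),\\
B(\alpha)&=|\nabla|\Big(\frac{|u|^2}2+\mathfrak e'(1+n)-n\Big)-i\omega|\nabla|^{-1}\operatorname{div}(nu).
\end{aligned}\tag{1.7}
$$
For a complex valued $\mu\in C^4(\mathbb R^3\setminus\{0\})$, set
$$
[\mu]_\kappa=\sup_{\xi\ne0}\ \langle\xi\rangle^{-\kappa}\Big(|\mu(\xi)|+\sum_{1\le|\gamma|\le4}|\xi|^{|\gamma|-2}|\partial^\gamma\mu(\xi)|\Big).
$$
We call $\mu$ *admissible* if $\operatorname{Re}\mu\le0$ and $[\mu]_{-3}\le c_0$, where $c_0$ is a small absolute constant.

**Theorem 1.4.** *Let $\sigma,\kappa\in\mathbb N$. There exist $N\ge\sigma$ and $\delta_0,C>0$ such that the following holds. If $\mu$ is admissible and $\|\alpha_0\|_{H^N\cap W^{N,12/11}}\le\delta\le\delta_0$, then (1.7) has a unique global solution $\alpha^\mu\in C([0,\infty),H^N)$ with datum $\alpha_0$. For all $t\ge0$,*
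$$
\|\alpha^\mu(t)\|_{H^N}+\langle t\rangle^{5/4}\|\alpha^\mu(t)\|_{W^{\sigma,12}}\le C\delta, \tag{1.8}
$$
$$
\|\alpha^\mu(t)-\alpha^0(t)\|_{W^{1,12}}\le C\delta\,[\mu]_\kappa. \tag{1.9}
$$

We choose $\mu$ so that, below a frequency which is a small negative power of $h$, the symbol $-i\omega+\mu$ is the exact dispersion relation of the scheme. Thus (1.7) is a modified equation in the sense of [22], to all orders in its linear part. From $\alpha^\mu$ we build a function $V$ whose truncation error is quadratic, hence integrable in time in $\ell^2$. The difference between the numerical solution and $V$ contains the numerical vorticity and the grid scale oscillations. It is controlled by discrete energy estimates alone.

The splitting into an irrotational solution of a modified system and a small remainder with integrable source is due to Rousset and Sun [17]. They used it, together with dispersive estimates and normal forms uniform in the viscosity, to prove uniform stability for the Navier–Stokes–Poisson system. Here the perturbation $\mu$ is complex, anisotropic and not smooth at the origin, and it need not be smoothing. We also need the comparison (1.9), and in Theorem 1.2 the remainder may have no dissipation at all.

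**Organization of the paper.** Section 2 fixes notations, and Section 3 contains linear and bilinear estimates. Theorem 1.4 is proved in Section 4, and $V$ is constructed in Section 5. Theorems 1.1 and 1.2 are proved in Sections 6 and 7. Section 8 extends Theorem 1.2 to the system with an energy equation.

## 2. Some notations

* $A\lesssim B$ means $A\le CB$, with $C$ independent of $h,\tau,t,\delta$ and of the admissible symbol $\mu$.
* $\chi$ is a smooth radial function with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$.
* $T_{\mathfrak m}(f,g)$ is the bilinear Fourier multiplier with symbol $\mathfrak m(\xi_1,\xi_2)$, normalized by $T_1(f,g)=fg$. We write $f^+=f$ and $f^-=\bar f$ in Section 3.
* For grid functions, $\langle f,g\rangle=h^3\sum f\cdot g$ and $\|f\|_{\ell^q}^q=h^3\sum|f|^q$. The norms $H^j_h$ and $W^{j,\infty}_h$ are built with the forward difference quotients $\nabla_+$. Finally, $\|f\|_{\ell^2+\ell^\infty}=\inf_{f=f_1+f_2}(\|f_1\|_{\ell^2}+\|f_2\|_{\ell^\infty})$.

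We use the following classical inequalities, for $h\le1$:
$$
\|I_hf\|_{H^j_h}\lesssim\|f\|_{H^{j+2}},\qquad \|f\|_{\ell^\infty}\le h^{-3/2}\|f\|_{\ell^2},
$$
and, for $f,g\in\ell^2$,
$$
\|g\|_{\ell^\infty}\lesssim\|\nabla_+g\|_{H^1_h},\qquad \|fg\|_{H^2_h}\lesssim\|f\|_{H^2_h}\|\nabla_+g\|_{H^1_h}. \tag{2.1}
$$
The first bound in (2.1) follows from the Cauchy–Schwarz inequality in Fourier variables. The second follows from the first, the Leibniz rule and the embedding $H^1_h\subset\ell^4$.

## 3. Preliminary estimates

In this section $\mu$ is admissible and $\lambda=-i\omega+\mu$. We denote by $k_0$ a large absolute even integer.

### 3.1. Linear estimates

By the Mikhlin theorem, $\mu(D)$ is bounded on $L^q$ for $1<q<\infty$, and for $\kappa\ge0$,
$$
\|\mu(D)f\|_{L^q}\lesssim[\mu]_\kappa\|f\|_{W^{\kappa+2,q}}. \tag{3.1}
$$

**Lemma 3.1.** *Let $\Omega\subset\mathbb R^3$ be a ball of radius at most $1$. Let $\varphi$ be complex valued, with $\operatorname{Im}\varphi\ge0$ and $|\nabla^2\varphi|+|\nabla^3\varphi|\lesssim1$ on $\overline\Omega$. Assume that $-\nabla^2\operatorname{Re}\varphi\ge\vartheta\,\mathrm{Id}$ there, with $0<\vartheta\le1$. If $\psi\in C^2_c(\Omega)$ and $\|\psi\|_{C^2}\lesssim1$, then for $T>0$,*
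$$
\Big|\int e^{iT\varphi}\psi\,d\xi\Big|\lesssim\vartheta^{-4}T^{-3/2}.
$$

*Proof.* Let $\xi_*$ maximize $\operatorname{Re}\varphi$ on $\overline\Omega$, and put $r=|\xi-\xi_*|$. Concavity gives $|\nabla\varphi|\ge|\nabla\operatorname{Re}\varphi|\ge\vartheta r$. Hence $X=\overline{\nabla\varphi}/|\nabla\varphi|^2$ satisfies $|\nabla^jX|\lesssim(\vartheta r)^{-1-j}$ for $j\le2$.

Since $|e^{iT\varphi}|\le1$, the part of the integral cut off by $\chi(T^{1/2}(\xi-\xi_*))$ is $O(T^{-3/2})$. In the other part we integrate by parts twice, using $X\cdot\nabla e^{iT\varphi}=iTe^{iT\varphi}$. This bounds it by $C\vartheta^{-4}T^{-2}\int_{r\ge T^{-1/2}}r^{-4}d\xi$. ∎

**Lemma 3.2.** *For $t\ge0$,*
$$
\|e^{t\lambda(D)}f\|_{L^{12}}\lesssim\langle t\rangle^{-5/4}\|f\|_{W^{k_0,12/11}}, \tag{3.2}
$$
$$
\|(e^{t\lambda(D)}-e^{-it\omega})f\|_{L^{12}}\lesssim[\mu]_\kappa\|f\|_{W^{k_0+\kappa+2,12/11}}. \tag{3.3}
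$$

*Proof.* The phase $-i\lambda$ has nonnegative imaginary part. Its real part is $-\omega+\operatorname{Im}\mu$. Since $\nabla^2\omega\ge\langle\xi\rangle^{-3}\mathrm{Id}$, the Hessian of this real part is at most $-\frac12\langle\xi\rangle^{-3}\mathrm{Id}$ when $c_0$ is small.

Consider the kernel of $e^{t\lambda(D)}$ localized to $|\xi|\sim2^j$. If $j\le0$, we rescale $\xi$ by $2^j$ and apply Lemma 3.1 on finitely many balls, with $T=4^jt$ and $\vartheta\sim1$. The kernel is then $O(t^{-3/2})$. If $j>0$, we use $O(2^{3j})$ balls of fixed radius, with $T=t$ and $\vartheta\sim2^{-3j}$. The kernel is then $O(2^{15j}t^{-3/2})$.

We interpolate with the $L^2$ bound and sum by Littlewood–Paley theory, using $12/11\le2\le12$. This gives (3.2) for $t\ge1$. For $t\le1$ it follows from Sobolev embedding.

Finally,
$$
e^{t\lambda}-e^{-it\omega}=t\int_0^1e^{t(-i\omega+\theta\mu)}\mu\,d\theta,
$$
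and each $\theta\mu$ is admissible. So (3.3) follows from (3.1) and (3.2). ∎

### 3.2. Nonlinear and bilinear estimates

Put $\lambda^+=\lambda$ and $\lambda^-(\xi)=\overline{\lambda(-\xi)}$, and define $\mu^\pm$ in the same way. For $\iota\in\{+,-\}^2$, let
$$
\Phi^\mu_\iota(\xi_1,\xi_2)=\lambda^{\iota_1}(\xi_1)+\lambda^{\iota_2}(\xi_2)-\lambda(\xi_1+\xi_2).
$$
This resonance function includes the damping, so the normal form will leave no quadratic remainder.

**Lemma 3.3.** *Let $\mathfrak m=1/\Phi_\iota^\mu$ or $\mathfrak m=1/(\Phi_\iota^0\Phi_\iota^\mu)$. If $1\le q,q_1,q_2\le\infty$ and $1/q=1/q_1+1/q_2$, then*
$$
\|T_{\mathfrak m}(f,g)\|_{L^q}\lesssim\|f\|_{W^{k_0,q_1}}\|g\|_{W^{k_0,q_2}}.
$$

*Proof.* We have
$$
\langle\xi_1\rangle+\langle\xi_2\rangle-\langle\xi_1+\xi_2\rangle\ge\langle\xi_2\rangle-|\xi_2|\ge\frac1{2\langle\xi_2\rangle}.
$$
Let $y$ be the smallest of $\langle\xi_1\rangle,\langle\xi_2\rangle,\langle\xi_1+\xi_2\rangle$. Permuting the frequencies gives $|\Phi^0_\iota|\ge1/(2y)$. Since $|\Phi^\mu_\iota-\Phi^0_\iota|\le3c_0/y$, we also have $|\Phi_\iota^\mu|\ge1/(4y)$.

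The symbol $\mu$ extends continuously to $0$. For $j\le0$, the part of $\mu-\mu(0)$ localized to $|\xi|\sim2^j$ has norm $O(2^{7j/2})$ in $L^2$ and $O(2^{-j/2})$ in $H^4$. Its norm in $H^{13/4}$ is therefore $O(2^{j/4})$, which is summable.

It follows that the $H^{13/4}$ norm of $\Phi^\mu_\iota$ on a unit ball of $\mathbb R^6$ is bounded by a fixed power of $\langle(\xi_1,\xi_2)\rangle$. As $13/4>3$, the product and composition estimates in this space give the same property for $\mathfrak m$. Thus $\mathfrak m\langle\xi_1\rangle^{-k_0}\langle\xi_2\rangle^{-k_0}$ is bounded in $H^{13/4}(\mathbb R^6)$, and its inverse Fourier transform is bounded in $L^1$. The inequalities of Minkowski and Hölder finish the proof. ∎

Write $B=B_2+B_3$, where $B_2$ is the quadratic part. It is a finite sum of terms
$$
a_0(D)\big[a_1(D)\alpha^{\iota_1}\cdot a_2(D)\alpha^{\iota_2}\big],
$$
where $\langle\xi\rangle^{-1}a_0$, $a_1$ and $a_2$ are Mikhlin symbols. Let $A^\mu(f,g)$ be the symmetrization of the corresponding sum of the terms
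$$
a_0(D)T_{1/\Phi_\iota^\mu}\big(a_1(D)f^{\iota_1},a_2(D)g^{\iota_2}\big).
$$
By construction,
$$
2A^\mu(f,\lambda(D)f)-\lambda(D)A^\mu(f,f)=B_2(f). \tag{3.4}
$$

**Corollary 3.4.** *Let $k_1=k_0+4$ and $\sigma\ge2k_1$. Then*
$$
\|A^\mu(f,g)\|_{W^{j,12/11}}\lesssim\|f\|_{H^{j+k_1}}\|g\|_{H^{j+k_1}}, \tag{3.5}
$$
$$
\|A^\mu(f,g)\|_{W^{1,12}}\lesssim\|f\|_{W^{k_1,12}}\|g\|_{H^{k_1}}, \tag{3.6}
$$
$$
\|A^\mu(f,f)\|_{W^{\sigma,12}}\lesssim\|f\|_{W^{\sigma,12}}\|f\|_{H^{\sigma+k_1}}. \tag{3.7}
$$
*The difference $A^\mu-A^0$ satisfies (3.5) and (3.6) with an extra factor $[\mu]_\kappa$, and with $k_1$ replaced by $k_1+\kappa+2$.*

*Proof.* We use the Leibniz rule, Sobolev embedding and Lemma 3.3. The exponents $(q_1,q_2)$ are $(12/5,2)$ for (3.5), and $(12,\infty)$ for (3.6) and (3.7). In (3.7), the factor with fewer derivatives is placed in $L^{12}$. For the difference we also use (3.1) and
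$$
\frac1{\Phi_\iota^\mu}-\frac1{\Phi_\iota^0}=\frac{\mu(\xi_1+\xi_2)-\mu^{\iota_1}(\xi_1)-\mu^{\iota_2}(\xi_2)}{\Phi_\iota^0\Phi_\iota^\mu}.\qquad∎
$$

Note that $\|L\alpha\|_{L^\infty}\lesssim\|\alpha\|_{W^{1,12}}$. The term $B_3$ is $|\nabla|$ applied to a smooth function of $n$ which is $O(n^3)$. For $\alpha,\alpha'$ small in $H^{j+4}$, Moser's inequalities therefore give
$$
\|B(\alpha)\|_{H^j}+\|B_3(\alpha)\|_{W^{j,12/11}}\lesssim\|\alpha\|_{W^{1,12}}\|\alpha\|_{H^{j+2}}, \tag{3.8}
$$
$$
\begin{aligned}
&\|B(\alpha)-B(\alpha')\|_{H^j}+\|B_3(\alpha)-B_3(\alpha')\|_{W^{j,12/11}}\\
&\qquad\lesssim\|(\alpha,\alpha')\|_{W^{j+2,12}}\|\alpha-\alpha'\|_{H^{j+1}}.
\end{aligned}\tag{3.9}
$$

## 4. Proof of Theorem 1.4

Let $k_2=k_0+k_1+2$. We may assume $\sigma\ge2k_2$, and we take $N=\sigma+\kappa+2k_2+10$.

**Step 1: energy estimates.** In the variables $(n,u,E)=L\alpha$, equation (1.7) reads
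$$
\begin{cases}
\partial_tn+u\cdot\nabla n+\rho\operatorname{div}u=\mathcal F_n,\\
\partial_tu+u\cdot\nabla u+\mathfrak e''(\rho)\nabla n=E+\mathcal F_u,\\
\partial_tE+Q(\rho u)=\mathcal F_E,
\end{cases}\qquad \mathcal F=L\mu(D)L^*(n,u,E). \tag{4.1}
$$
This is a symmetrizable hyperbolic system with additional terms of order zero, so it is locally well posed in $H^N$. The constraints in (1.3) are propagated, because $\mathcal F$ satisfies them. Consider the energy
$$
\mathcal E_N=\frac12\sum_{|\gamma|\le N}\int\mathfrak e''(\rho)|\partial^\gamma n|^2+\rho|\partial^\gamma u|^2+|\partial^\gamma E|^2\,dx\sim\|\alpha\|_{H^N}^2.
$$
Since $L$ is an isometry, the quadratic part of its time derivative is
$$
\sum_{|\gamma|\le N}\operatorname{Re}(\mu(D)\partial^\gamma\alpha,\partial^\gamma\alpha)_{L^2}\le0.
$$
For the other terms we use the usual commutator estimates, together with $\|\mathcal F\|_{H^N}\lesssim\|\alpha\|_{H^N}$ and $\|\mathcal F\|_{L^\infty}\lesssim\|\alpha\|_{W^{1,12}}$. We obtain
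$$
\frac d{dt}\mathcal E_N\lesssim\|\alpha\|_{W^{2,12}}\,\mathcal E_N. \tag{4.2}
$$

**Step 2: decay.** Let $\mathcal C^\mu(\alpha)=B_3(\alpha)-2A^\mu(\alpha,B(\alpha))$. By (3.4),
$$
\alpha(t)=A^\mu(\alpha,\alpha)(t)+e^{t\lambda(D)}\big(\alpha_0-A^\mu(\alpha_0,\alpha_0)\big)+\int_0^te^{(t-s)\lambda(D)}\mathcal C^\mu(\alpha(s))\,ds. \tag{4.3}
$$
Let $X$ be the supremum of the left side of (1.8) on $[0,T]$, and suppose that $X$ is small. By (3.5) and (3.8),
$$
\|\mathcal C^\mu(\alpha(s))\|_{W^{\sigma+k_0+\kappa+2,12/11}}\lesssim X^2\langle s\rangle^{-5/4}. \tag{4.4}
$$
We insert (3.2), (3.5), (3.7) and (4.4) into (4.3), and integrate (4.2). This gives $X\lesssim\delta+X^{3/2}$. Global existence and (1.8) follow by continuity.

**Step 3: comparison.** Let $\beta=\alpha^\mu-\alpha^0$ and $\epsilon=[\mu]_\kappa$. Subtract the systems (4.1) for $\mu$ and for $0$, and regard $\mathcal F$ as a source. It is $O(\epsilon\delta)$ in $H^{k_2}$. By (1.8), the $W^{k_2+1,\infty}$ norms of both solutions are integrable in time. The $H^{k_2}$ energy estimate for the difference thus yields
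$$
\|\beta(t)\|_{H^{k_2}}\lesssim\epsilon\delta t.
$$
The decay compensates for this growth. Indeed, (3.5), (3.6), (3.8) and (3.9) give
$$
\begin{aligned}
&\|A^0(\alpha^\mu,\alpha^\mu)-A^0(\alpha^0,\alpha^0)\|_{W^{1,12}}+\|\mathcal C^0(\alpha^\mu)-\mathcal C^0(\alpha^0)\|_{W^{k_0+1,12/11}}\\
&\qquad\lesssim\delta\langle t\rangle^{-5/4}\|\beta\|_{H^{k_2}}\lesssim\epsilon\delta^2.
\end{aligned}\tag{4.5}
$$

We now pass from (4.3) for $\alpha^\mu$ to (4.3) for $\alpha^0$ in three steps.

1. Replace $e^{t\lambda(D)}$ by $e^{-it\omega}$. By (3.3) and (4.4), this costs $O(\epsilon\delta)$ in $W^{1,12}$.
2. Replace $A^\mu$ by $A^0$. By Corollary 3.4 and (3.2), this costs $O(\epsilon\delta^2)$.
3. Replace $\alpha^\mu$ by $\alpha^0$ on the right side. By (4.5), (3.2) and the integrability of $\langle t-s\rangle^{-5/4}$, this costs $O(\epsilon\delta^2)$.

This proves (1.9). ∎

## 5. The approximate solution

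We treat both types of schemes together. Put $\varepsilon=h$ and $p=1$ for (1.4), and $\varepsilon=h^p+\tau^2$ for (1.6). Given the constraints on $U^0$, the second line of (1.4) is equivalent to
$$
E^{k+1}=E^k-\tau Q_h(Mm^k-\nu\partial^hn^k). \tag{5.1}
$$
Both schemes therefore have the form
$$
(U^{k+1}-U^k)/\tau=\Pi_h\mathcal N_h(U^k,U^{k+1}).
$$

The formulas defining the schemes also make sense for functions on $\mathbb R^3$. Let $ih^{-1}\mathsf g(h\xi_j)$ be the symbol of the $j$-th component of the discrete gradient. On $\mathbb R^3$, we let $Q_h$ be the multiplier which projects orthogonally onto the vector $(\mathsf g(h\xi_j))_j$. With this convention, all the discrete operators commute with $I_h$. Moreover, $|Q_h(\xi)-Q(\xi)|\lesssim|h\xi|^p$.

We separate the linear parts:
$$
\mathcal N(U)=\mathcal LU+\mathcal N^{nl}(U),\qquad \mathcal N_h(U,U')=\mathcal L_0U+\mathcal L_1U'+\mathcal N_h^{nl}(U,U').
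$$
We also set $\mathcal L_h=\mathcal L_0+\mathcal L_1$ and
$$
\mathcal PW=\partial_tW-\Pi\mathcal LW,
$$
$$
\mathcal P_hW(t)=\frac{W(t+\tau)-W(t)}\tau-\Pi_h\big(\mathcal L_0W(t)+\mathcal L_1W(t+\tau)\big).
$$

### 5.1. Consistency and plane waves

**Lemma 5.1.** *Let $t'=t+\tau/2$, and let $|W|_q$ be the supremum over $[t,t+\tau]$ of $\sum_{i\le3}\|\partial_t^iW\|_{W^{p+6,q}}$. Then*
$$
\|\mathcal P_hW(t)-\mathcal PW(t')\|_{H^4}\lesssim\varepsilon|W|_2.
$$
*If $|W|_\infty$ is small, then also*
$$
\|\Pi_h\mathcal N_h^{nl}(W(t),W(t+\tau))-\Pi\mathcal N^{nl}(W(t'))\|_{H^4}\lesssim\varepsilon|W|_\infty|W|_2.
$$

*Proof.* At a fixed time, $h\mathcal N_h(W,W)(x)$ is a smooth function of $h$ and of finitely many values $W(x+hy)$. By consistency, its Taylor polynomial of degree $p$ in $h$ is $h\mathcal N(W)(x)$. The remainder is $h^{p+1}$ times an average of products of translates of $W$ and of its derivatives of order at most $p+1$, with coefficients smooth in the translates of $W$. Once the linear part is removed, every product has at least two factors. We bound one factor in $H^4$ and the others in $W^{4,\infty}$.

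Replacing $\Pi_h$ by $\Pi$ costs a factor $h^p$ and $p$ derivatives.

The time errors are estimated by Taylor's formula at $t'$ and the uniform boundedness of $\partial_j^h:H^5\to H^4$. They are $O(\tau)$ for (1.4). They are $O(\tau^2)$ for (1.6), because the mean $\overline U$ of $U$ and $U'$ is smooth and equals $\frac12(U+U')+O(|U'-U|^2)$. Their nonlinear parts again contain at least two factors. ∎

We have $L\alpha=2\operatorname{Re}(\mathbf r_0(D)\alpha)$, where
$$
\mathbf r_0(\xi)=-\frac12\Big(\frac{i|\xi|}{\omega},\ \frac{i\xi}{|\xi|},\ \frac{\xi}{|\xi|\omega}\Big).
$$
The matrix $\mathcal M_0=\Pi\mathcal L\Pi(\xi)$ is skew-Hermitian. Its eigenvalues are $0$ and the simple eigenvalues $\pm i\omega$, and $\mathcal M_0\mathbf r_0=-i\omega\mathbf r_0$.

**Lemma 5.2.** *There is an integer $\kappa\ge p+1$ such that the following holds, with $\Lambda=h^{-1/(2\kappa+6)}$, when $h$ and $\tau/h$ are small. There are functions $\tilde\mu(\xi)$ and $\mathbf r_h(\xi)$ on $0<|\xi|\le4\Lambda$ such that*
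$$
\mathcal P_h\big(e^{t(-i\omega+\tilde\mu)+ix\cdot\xi}\,\mathbf r_h\big)=0,\qquad \Pi_h\mathbf r_h=\mathbf r_h,\qquad\operatorname{Re}\tilde\mu\le0,
$$
$$
|\tilde\mu|+\sum_{1\le|\gamma|\le4}|\xi|^{|\gamma|-2}|\partial^\gamma\tilde\mu|+\sum_{|\gamma|\le4}|\xi|^{|\gamma|}|\partial^\gamma(\mathbf r_h-\mathbf r_0)|\lesssim\varepsilon\langle\xi\rangle^\kappa. \tag{5.2}
$$
*For the scheme (1.4), this plane wave satisfies $\operatorname{div}_hE=n$.*

*Proof.* Define
$$
\mathcal M_h=(1-\tau\Pi_h\mathcal L_1)^{-1}\Pi_h\mathcal L_h\Pi_h\ \text{ for (1.4)},\qquad \mathcal M_h=\Pi_h\mathcal L_h\Pi_h\ \text{ for (1.6)}.
$$
An eigenvector of $\mathcal M_h$ with eigenvalue $z\ne0$ lies in the range of $\Pi_h$. It gives a plane wave solution with time dependence $e^{t\lambda_h}$, where respectively
$$
\lambda_h=\frac1\tau\log(1+\tau z),\qquad \lambda_h=\frac1\tau\log\frac{1+\tau z/2}{1-\tau z/2}. \tag{5.3}
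$$
The linearization of (1.4), written with (5.1), conserves $n-\operatorname{div}_hE$. This quantity therefore vanishes on such an eigenvector.

*Perturbation.* Write $\xi=r\theta$ with $\theta\in\mathbb S^2$ and $r\in[-4\Lambda,4\Lambda]$. The vector $(\mathsf g(hr\theta_j)/(hr))_j$ is smooth and close to $\theta$. Hence $\mathcal M_h$ is smooth in $(r,\theta)$, including at $r=0$. By consistency, $\mathcal M_h-\mathcal M_0$ and its derivatives in $(r,\theta)$ are $O(h^p\langle r\rangle^{p+1})$, which is small in this range.

On the circle $|z+i\omega|=\frac12$, the resolvents of both matrices are thus uniformly bounded. Let $\pi_h$ be the spectral projection of $\mathcal M_h$ defined by this circle. It has rank one. Put
$$
z=\operatorname{tr}(\mathcal M_h\pi_h),\qquad\mathbf r_h=\pi_h\mathbf r_0,\qquad\tilde\mu=\lambda_h+i\omega.
$$
We differentiate the resolvent identity and use (5.3). This shows that $\pi_h-\pi_0$ and $\tilde\mu$, with their derivatives in $(r,\theta)$ up to order $6$, are $O(\varepsilon\langle r\rangle^\kappa)$. The exponent $\kappa$ depends only on $p$.

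By the reflection symmetry, $\mathcal M_h(-r,\theta)$ is conjugate to $\mathcal M_h(r,\theta)$. So $\tilde\mu$ is even in $r$. At $r=0$ only the source terms remain, and the matrices $\mathcal M_h(0,\theta)$ are conjugate to each other by rotations. So $\tilde\mu(0,\theta)$ does not depend on $\theta$. Taylor's formula now gives $\tilde\mu=\tilde\mu(0)+r^2\tilde\mu_1(r,\theta)$, where $\tilde\mu_1$ and its derivatives up to order $4$ are $O(\varepsilon\langle r\rangle^\kappa)$. This proves (5.2).

*Sign for (1.6).* Summing (H3) over the grid and linearizing gives $\langle w,\mathcal L_hw\rangle\le0$. The Hermitian part of $\mathcal M_h$ is therefore nonpositive. Hence $\operatorname{Re}z\le0$ and $\operatorname{Re}\lambda_h\le0$.

*Sign for (1.4).* Let
$$
\mathbf k_j=\tfrac2h\sin\tfrac{h\xi_j}2,\qquad\mathbf s_j=\tfrac1h\sin h\xi_j,\qquad y=1-\tau\nu|\mathbf k|^2.
$$
Under the Gauss law, one step of the linearized scheme is
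$$
n'=yn-i\tau\,\mathbf s\cdot m,\qquad m'=ym-i\tau\,\mathbf s\,\big(n+|\mathbf k|^{-2}n'\big).
$$
The part of $m$ orthogonal to $\mathbf s$ is multiplied by the real number $y$. The remaining $2\times2$ block has real trace and determinant $y^2+\tau^2|\mathbf s|^2$. Since $1+\tau z$ is a nonreal eigenvalue,
$$
|1+\tau z|^2=y^2+\tau^2|\mathbf s|^2<1 \tag{5.4}
$$
as soon as $\tau\le\nu$ and $12\tau\nu<h^2$. Here we used $|\mathbf s|\le|\mathbf k|$ and $0<y<1$. ∎

### 5.2. The truncation error

Set $\mu=\chi(\xi/(2\Lambda))\tilde\mu$. By (5.2),
$$
[\mu]_\kappa\lesssim\varepsilon,\qquad[\mu]_{-3}\lesssim\varepsilon\Lambda^{\kappa+3}\lesssim h^{1/2}.
$$
So $\mu$ is admissible for small $h$. We apply Theorem 1.4 with $\alpha_0=L^*(n_0,u_0,E_0)$, with this $\kappa$, and with $\sigma$ large in terms of $p$ and $\kappa$. This fixes $N$.

Write $\alpha=\alpha^\mu$ and $(n,u,E)=L\alpha$, and define
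$$
Y(\alpha)=(0,nu,0),\qquad L_h\alpha=2\operatorname{Re}\big(\chi(D/\Lambda)\mathbf r_h(D)\alpha\big),\qquad V=L_h\alpha+Y(\alpha).
$$
The exact solution is $U=L\alpha^0+Y(\alpha^0)$. Let $b(t)=\delta\langle t\rangle^{-5/4}$ and
$$
R(t)=\frac{V(t+\tau)-V(t)}\tau-\Pi_h\mathcal N_h(V(t),V(t+\tau)).
$$

**Proposition 5.3.** *We have $\Pi_hV=V$. For the scheme (1.4), $V$ also satisfies the discrete Gauss law. For all $t\ge0$,*
$$
\|V(t)\|_{W^{3,\infty}}+\|\partial_tV(t)\|_{L^\infty}\lesssim b(t), \tag{5.5}
$$
$$
\|V(0)-U(0)\|_{H^4}+\|V(t)-U(t)\|_{L^\infty}\lesssim\delta\varepsilon, \tag{5.6}
$$
$$
\|R(t)\|_{H^4}\lesssim\delta\varepsilon\,b(t). \tag{5.7}
$$

*Proof.* The constraints follow from Lemma 5.2, since $Y$ affects only the momentum. Differentiating (1.7) in time and using (1.8), we get
$$
\|\partial_t^i\alpha\|_{H^j}\lesssim\delta,\qquad\|\partial_t^i\alpha\|_{W^{j,12}}\lesssim b(t)\qquad(i\le3,\ j\le\sigma-4).
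$$
By (5.2) and the Mikhlin theorem, $|V|_2\lesssim\delta$ and $|V|_\infty\lesssim b(t)$. This contains (5.5).

Since $\Lambda^{-p(2\kappa+6)}=h^p\le\varepsilon$, we also have
$$
\|(L_h-L)f\|_{H^j}\lesssim\varepsilon\|f\|_{H^{j+p(2\kappa+6)}}. \tag{5.8}
$$
Together with (1.9), this gives (5.6).

To prove (5.7), fix $t$. We write $\equiv$ for equality up to $O(\delta\varepsilon b(t))$ in $H^4$. For $s\in[t,t+\tau]$, decompose
$$
\alpha(s)=e^{(s-t)\lambda(D)}\alpha(t)+\beta(s),\qquad\beta(s)=\int_t^se^{(s-s')\lambda(D)}B(\alpha(s'))\,ds'.
$$
On the support of $\chi(\xi/\Lambda)$ we have $\mu=\tilde\mu$. By Lemma 5.2, $\mathcal P_hL_h$ therefore annihilates the first term.

The functions $\beta$ and $Y(\alpha)$ are at least quadratic in $\alpha$. They and their first three time derivatives are $O(\delta b(t))$ in $H^{\sigma-8}$. Lemma 5.1 and (5.8) then give
$$
\mathcal P_hV(t)=\mathcal P_h(L_h\beta+Y)(t)\equiv\mathcal P(L\beta+Y)(t').
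$$
Moreover, $\mathcal PL\beta=L(B+\mu(D)\beta)\equiv LB$, because $[\mu]_\kappa\lesssim\varepsilon$.

Put $\widetilde V=L\alpha+Y(\alpha)$. Lemma 5.1 and (5.8) also give
$$
\Pi_h\mathcal N_h^{nl}(V(t),V(t+\tau))\equiv\Pi\mathcal N^{nl}(\widetilde V(t')).
$$
Hence
$$
R(t)\equiv\big(LB+\mathcal PY-\Pi\mathcal N^{nl}(\widetilde V)\big)(t'). \tag{5.9}
$$

The map $\alpha\mapsto L\alpha+Y(\alpha)$ sends the vector field $-i\omega\alpha+B(\alpha)$ to the vector field of (1.2). Consequently,
$$
\mathcal P\widetilde V-\Pi\mathcal N^{nl}(\widetilde V)=L\mu(D)\alpha+Y'(\alpha)\mu(D)\alpha.
$$
On the other hand, $\mathcal PL\alpha=L\mu(D)\alpha+LB$. The right side of (5.9) is thus equal to $Y'(\alpha)\mu(D)\alpha$. Its $H^4$ norm is at most
$$
C\|L\alpha\|_{W^{4,\infty}}\|\mu(D)\alpha\|_{H^4}\lesssim\delta\varepsilon b(t).\qquad∎
$$

In the next two sections we write
$$
V^k=I_hV(k\tau),\qquad R^k=I_hR(k\tau),\qquad b_k=b(k\tau),\qquad w^k=U^k-V^k.
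$$
Note that $\sum_k\tau b_k\lesssim\delta$.

## 6. Proof of Theorem 1.1

The remainder has the size of the numerical viscosity. Its self-interaction can therefore be absorbed by the dissipation, as in [15, 17].

We drop the index $k$ and use a prime on grid functions for the index $k+1$. Put
$$
\mathsf w=\|w\|_{H^2_h},\qquad\mathsf D=\|\nabla_+w\|_{H^2_h}.
$$
Assume by induction that $\mathsf w\le\delta_1h$, where $\delta_1$ is a small constant fixed below. The implicit constants do not depend on $\delta_1$ or $c_1$. We have $h\mathsf D\lesssim\mathsf w$ and $\|R\|_{H^2_h}\lesssim\delta hb$.

**Step 1: the equation for the remainder.** The field $w_E$ is a discrete gradient and $\operatorname{div}_hw_E=w_n$. Hence
$$
\|w_n\|_{H^2_h}\lesssim\mathsf D,\qquad\partial^hw_n=\Delta_hw_E. \tag{6.1}
$$
Let $K=MQ_h$. The discrete plasma oscillation is the map
$$
\mathcal O(n,m,E)=\big(n,\ m+\tau K(E-\tau K^*m),\ E-\tau K^*m\big).
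$$
Expanding the squares shows that it preserves the quadratic form
$$
\mathfrak q(w)=\|w\|_{\ell^2}^2-\tau\langle w_m,Kw_E\rangle.
$$

By (1.4), (5.1) and (6.1), we have $w'=\mathcal Ow+\tau g$, where
$$
g=-\sum_j\partial_j^hM_j\big(f_j'(V)w\big)+\nu\Delta_hw+\sum_j\partial_j^hX_j+Z. \tag{6.2}
$$
Here $f_j'$ is the Jacobian of $f_j$, and
$$
X_j=-M_j\big(f_j(V+w)-f_j(V)-f'_j(V)w\big)+\tau\nu\,(0,\partial_j^hKw_E,0),
$$
$$
Z=\big(0,\ w_n'Mw_E'+V_n'Mw_E'+w_n'MV_E'-\tau KR_E,\ 0\big)-R.
$$

The equations for $w_n'$ and $w'_E$ are linear and explicit. With (6.1), they give
$$
\|(w_n',w_E')\|_{H^2_h}\lesssim\mathsf w+\delta hb,\qquad\|w_n'\|_{H^2_h}+\|\nabla_+w_E'\|_{H^1_h}\lesssim\mathsf D+\delta hb.
$$
From (2.1) and (5.5), we deduce
$$
\begin{gathered}
\|X_j\|_{H^2_h}\lesssim(\delta_1+h)h\mathsf D,\qquad\|Z\|_{H^2_h}\lesssim\mathsf D^2+b(\mathsf w+\delta h),\\
\|g\|_{H^2_h}\lesssim\mathsf D+b(\mathsf w+\delta h).
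\end{gathered}\tag{6.3}
$$
The momentum component of $f_j'(0)w$ is $w_ne_j$. Using (6.1) once more, we can therefore write
$$
(g_m,g_E)=\sum_j\partial_j^h\widetilde X_j+(Z_m,Z_E),\qquad\|\widetilde X_j\|_{H^2_h}\lesssim\mathsf D+b\mathsf w. \tag{6.4}
$$

**Step 2: the energy.** Let $\mathsf H=\eta''(V)$ and $w_\gamma=\nabla_+^\gamma w$. Define
$$
\mathcal E=\sum_{|\gamma|\le2}\Big(\mathfrak q(w_\gamma)+\langle(\mathsf H-1)w_\gamma,w_\gamma\rangle\Big)\sim\mathsf w^2.
$$
The polar form of $\mathfrak q$ satisfies
$$
\mathfrak q(\mathcal Of_1,f_2)=\langle f_1,f_2\rangle+\tau\langle\mathcal Bf_1,f_2\rangle,
$$
where $\mathcal B$ is uniformly bounded on $\ell^2$, commutes with differences, and has zero density component. Also, $\mathcal O-1=O(\tau)$, $\mathsf H-1=O(b)$ and $\mathsf H'-\mathsf H=O(\tau b)$. Since $\mathcal O$ preserves $\mathfrak q$, we obtain
$$
\frac{\mathcal E'-\mathcal E}\tau\le2\sum_\gamma\langle\mathsf Hw_\gamma,\nabla_+^\gamma g\rangle+2\tau\sum_\gamma\langle\mathcal Bw_\gamma,\nabla_+^\gamma g\rangle+C\big(\tau\|g\|_{H^2_h}^2+b\mathsf w^2\big). \tag{6.5}
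$$

We insert the four terms of (6.2) in the first sum.

* The matrix $\mathsf Hf_j'(V)$ is symmetric, and $\partial_j^hM_j$ is skew-adjoint. The commutator of $\partial_j^hM_j$ with a function is bounded on $\ell^2$ by the Lipschitz constant of that function. By the Leibniz rule and (5.5), the first term contributes $O(b\mathsf w^2)$.
* After summation by parts, the viscous term contributes at most $-2\nu(1-C\delta)\mathsf D^2+Cb\mathsf w^2$.
* After summation by parts and (6.3), the terms $X_j$ contribute $O\big((\delta_1+h)h\mathsf D^2+b\mathsf w^2\big)$.
* The term $Z$ contributes $O\big(\delta_1h\mathsf D^2+b\mathsf w^2+b\delta^2h^2\big)$.

The second sum in (6.5) involves only $(g_m,g_E)$. By (6.4) and summation by parts, its contribution is $O(\tau\mathsf D^2+b\mathsf w^2+b\delta^2h^2)$. By (6.3), the same bound holds for $\tau\|g\|^2_{H^2_h}$. Altogether,
$$
\frac{\mathcal E'-\mathcal E}\tau+\big(ah-C\tau-C(\delta+\delta_1+h)h\big)\mathsf D^2\le Cb\,(\mathcal E+\delta^2h^2).
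$$

**Step 3: conclusion.** Choose $c_1,\delta_1,h_0$ and $\delta_0$ so small that the coefficient of $\mathsf D^2$ is nonnegative. The discrete Gronwall lemma and (5.6) give
$$
\|w^{k+1}\|_{H^2_h}\le C(d+\delta h), \tag{6.6}
$$
with $C$ independent of $k$. After decreasing $\delta_0$, the right side is at most $\delta_1h$. This closes the induction. The theorem follows from (6.6), (2.1) and (5.6). ∎

**Remark 6.1.** The convergence is not uniform in $\ell^2$. By (5.4), $\operatorname{Re}\mu<0$ for $0<|\xi|\le\Lambda$. Since $B(\alpha)\in L^1(\mathbb R_+,H^2)$, Duhamel's formula and dominated convergence show that this frequency part of $\alpha$ tends to zero in $H^2$. The remaining part is $O(\delta\Lambda^{2-N})=O(\delta h)$. By (5.8) and (6.6),
$$
\limsup_{k\to\infty}\|U^k\|_{\ell^2}\lesssim d+\delta h.
$$
In contrast, conservation of energy gives $\|I_hU(t)\|_{\ell^2}\ge c\|U(0)\|_{L^2}-C\delta h$ for all $t$.

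## 7. Proof of Theorem 1.2

We first turn the cell entropy inequality into an inequality between two grid functions.

**Lemma 7.1.** *Let $U,V$ be grid functions which are small in $\ell^\infty$, with $z=v(U)-v(V)\in\ell^2$. Then*
$$
\langle z,\mathcal N_h(U)-\mathcal N_h(V)\rangle\le C\|V\|_{W^{1,\infty}_h}\|z\|_{\ell^2}^2.
$$

*Proof.* We regard $F_j$, $G_j$ and $S_h$ as local functions of the entropy variable, and put $\tilde v=v(V)$. Let $|z|_*(x)$ be the maximum of $|z|$ over a sufficiently large fixed stencil around $x$.

Since $S_h[0]=0$,
$$
|S_h[\tilde v+z]-S_h[\tilde v]-S_h[z]|\lesssim\|\tilde v\|_{\ell^\infty}|z|_*.
$$
As $\langle z,S_h[z]\rangle\le0$, the source terms satisfy the required bound.

For a constant fluid state $c$, put $\Gamma_j(c)[z]=G_j[c+z]-c\cdot F_j[c+z]$. By (H3),
$$
z\cdot\sum_j\partial_j^h\big(F_j[c+z]-F_j[c]\big)\ge\sum_j\partial_j^h\,\Gamma_j(c)[z]. \tag{7.1}
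$$
The left side vanishes to second order at $z=0$. Replacing $z$ by $\pm sz$ and letting $s\to0$ shows that the part of the right side which is linear in $z$ vanishes. We may therefore subtract from $\Gamma_j$ its Taylor polynomial of degree one in $z$, without changing (7.1). After this modification, $|\partial_c\Gamma_j(c)[z]|\lesssim|z|_*^2$.

At the centre $x$, apply (7.1) with $c=\tilde v(x)$. On the stencil, $\tilde v-c=O(h\|\nabla_+\tilde v\|_{\ell^\infty})$. Hence
$$
\begin{aligned}
&\Big(z\cdot\sum_j\partial_j^h\big(F_j[\tilde v+z]-F_j[\tilde v]\big)\Big)(x)\\
&\qquad\ge\sum_j\big(\partial_j^h\Gamma_j(c)[z]\big)(x)\Big|_{c=\tilde v(x)}-C\|\nabla_+\tilde v\|_{\ell^\infty}|z|_*^2(x).
\end{aligned}
$$
Now sum over $x$. The face between $x$ and $x+he_j$ contributes
$$
h^{-1}\big(\Gamma_j(\tilde v(x))-\Gamma_j(\tilde v(x+he_j))\big)[z]=O\big(\|\nabla_+\tilde v\|_{\ell^\infty}|z|_*^2\big).
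$$
This proves the lemma. ∎

*Proof of Theorem 1.2.* Let $\overline V{}^k$ be the mean of $V^k$ and $V^{k+1}$ defined as in (1.6). The scheme is equivalent to
$$
w^{k+1}=w^k+\tau\Pi_h\big(\mathcal N_h(\overline U{}^k)-\mathcal N_h(\overline V{}^k)\big)-\tau R^k. \tag{7.2}
$$
Assume by induction that $\Pi_hw^k=w^k$ and $\|w^k\|_{\ell^2}\le\delta_1h^{3/2}$, where $\delta_1$ is small and fixed. Then $\|w^k\|_{\ell^\infty}\le\delta_1$.

On functions that are small in $\ell^\infty$, the middle term of (7.2) is Lipschitz in $(w^k,w^{k+1})\in\ell^2\times\ell^2$, with constant $C\tau/h$. Also $\|R^k\|_{\ell^2}\lesssim\delta\varepsilon b_k$, and $\varepsilon\lesssim h^2$. For small $c_1$, the contraction principle therefore gives a solution $w^{k+1}$ in the ball of radius $2\delta_1h^{3/2}$. The same Lipschitz bound gives the stated uniqueness. Since $\Pi_hR^k=R^k$, we have $\Pi_hw^{k+1}=w^{k+1}$.

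Consider the relative entropy
$$
\mathcal H^k=h^3\sum\big(\eta(U^k)-\eta(V^k)-v(V^k)\cdot w^k\big)\sim\|w^k\|_{\ell^2}^2.
$$
Let $(U_\theta,V_\theta)$ be the segment from $(U^k,V^k)$ to $(U^{k+1},V^{k+1})$. Along it, the derivative of the summand is
$$
\begin{aligned}
&\big(v(U_\theta)-v(V_\theta)\big)\cdot(w^{k+1}-w^k)\\
&\qquad+\big(v(U_\theta)-v(V_\theta)-\eta''(V_\theta)(U_\theta-V_\theta)\big)\cdot(V^{k+1}-V^k).
\end{aligned}
$$
Put $z=v(\overline U{}^k)-v(\overline V{}^k)$. Integrating in $\theta$ and using (5.5), we find
$$
\mathcal H^{k+1}-\mathcal H^k\le\langle z,w^{k+1}-w^k\rangle+C\tau b_k(\mathcal H^k+\mathcal H^{k+1}).
$$

The $E$ component of $z$ is $\frac12(w_E^k+w_E^{k+1})$, so $\Pi_hz=z$. Moreover, $\|z\|_{\ell^2}^2\lesssim\mathcal H^k+\mathcal H^{k+1}$. We insert (7.2) and apply Lemma 7.1 and (5.7):
$$
\mathcal H^{k+1}-\mathcal H^k\le C\tau b_k\big(\mathcal H^k+\mathcal H^{k+1}+\delta^2\varepsilon^2\big).
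$$
The discrete Gronwall lemma and (5.6) yield
$$
\|w^{k+1}\|_{\ell^2}\le C(d+\delta\varepsilon),
$$
with $C$ independent of $k$. For small $\delta_0$, this is at most $\delta_1h^{3/2}$, which closes the induction. Since
$$
U^k-I_hU(k\tau)=w^k+I_h(V-U)(k\tau),
$$
the error estimate follows from (5.6). The bound on $w^k$ in $\ell^\infty$ gives $\rho^k\ge\frac12$.

For fixed $h$, (1.5) is an ordinary differential equation in $\ell^2$. Its vector field is Lipschitz on the set of functions that are small in $\ell^\infty$. On any compact time interval on which its solution stays in this set, that solution is the limit of the solutions of (1.6) as $\tau\to0$. It therefore satisfies the error bound with $\tau=0$. This bound keeps it small in $\ell^\infty$, so it is global. ∎

## 8. Remarks on the system with an energy equation

Let $\gamma>1$. The full system consists of (1.1) and
$$
\partial_t\mathfrak E+\operatorname{div}\big((\mathfrak E+P)u\big)=m\cdot E,\qquad P=(\gamma-1)\Big(\mathfrak E-\frac{|m|^2}{2\rho}\Big).
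$$
The solutions of (1.1) with $P=\rho^\gamma/\gamma$ are its isentropic solutions. A scheme for the full system does not in general preserve this class. Put
$$
\zeta=\mathfrak E-\frac1{\gamma(\gamma-1)}-\frac n{\gamma-1},\qquad U=\big(n+(\gamma-1)\zeta,\ m,\ E,\ \sqrt{\gamma-1}\,\zeta\big),
$$
$$
\eta(U)=\zeta-\frac{\rho}{\gamma(\gamma-1)}\log\frac{\gamma P}{\rho^\gamma}+\frac{|E|^2}2.
$$
The system again has the form (1.2), and $\eta$ is an entropy. A Taylor expansion gives $\eta=\frac12|U|^2+O(|U|^3)$. The new unknown is a fluid variable, which lives at the cell centres and is even under the reflection in (H2).

**Theorem 8.1.** *Theorem 1.2 holds for schemes for the full system which satisfy (H1)–(H3), when $U(t)$ is the isentropic solution with data (1.3).*

*Proof.* The linearized system consists of the previous one for the first three blocks of $U$, and of $\partial_t\zeta=0$. Thus $\mathcal M_0$ only gains one more zero eigenvalue. Lemma 5.2 holds with $\mathbf r_0$ and $L$ extended by zero.

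On isentropic states, $\zeta=|m|^2/(2\rho)+\mathfrak e(\rho)$. The exact solution is therefore $L\alpha^0+Y(\alpha^0)$, where now
$$
Y=\big((\gamma-1)\zeta,\ nu,\ 0,\ \sqrt{\gamma-1}\,\zeta\big).
$$
This is a smooth function of $L\alpha$ which vanishes to second order and has no $E$ component. For the scheme (1.6), the proof of Proposition 5.3 uses no other property of $Y$. Section 7 uses only that $\eta$ is the sum of $|E|^2/2$ and a function of the fluid variables, with $\eta'(0)=0$ and $\eta''(0)=\mathrm{Id}$. ∎

For example, one can take any smooth symmetric entropy stable flux of order $p$ for the Euler equations. The sources $\rho\widetilde ME$ for the momentum, $m\cdot\widetilde ME$ for the energy and $-\widetilde Mm$ for the field then satisfy $\langle v,S_h\rangle=0$.
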